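\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\fG{{\mathfrak G}}
\newcommand\fX{{\mathfrak X}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\red{{\operatorname{red}}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Spec{\operatorname{Spec}}
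\newcommand\pt[1]{\par\smallskip\noindent{\rm (#1)}}
\newcommand\step[1]{\par\smallskip\noindent\emph{#1}}

\title{Anti-affine groups over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of anti-affine groups from fields to
arbitrary excellent base schemes. In characteristic $0$, these groups
are given by abelian schemes and lattices on the strata of the base,
together with a locally free quotient of de Rham homology. The method
describes all smooth commutative groups with connected fibres in that
characteristic. Over local artinian rings and discrete valuation
rings, the cases singled out in a question of Brion, we obtain
explicit parameters.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic groups $G$ over a field $k$ such that $\cO(G) = k$ are
called anti-affine. They were classified by Brion
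\cite[Thm.~3.7]{Br09}, and independently by C.~and F.~Sancho de Salas
\cite{Sa01,SS09}. The parameters are an abelian variety $A$, a
Galois-stable lattice $\Lambda \subset A^{\vee}(k_s)$ and, in
characteristic $0$, a subspace $V \subset H^1(A,\cO_A)$. Brion asked
for generalizations of his structure results to local artinian rings
and to discrete valuation rings. The later developments known to us,
such as \cite{Br17} and the extension to quasi-compact groups in
\cite{RAF18}, remain over a field.

\smallskip

Here we obtain the classification over every excellent scheme $S$. The
base may be non-reduced or singular and of any dimension, and the
group may degenerate. We call a flat group $G$ over $S$
\emph{anti-affine} if $\cO(G_T) = \cO(T)$ for every affine $S$-scheme
$T$; this amounts to the anti-affineness of all fibres.

\smallskip

The main difficulty lies in characteristic $0$, where the triples
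$(A,\Lambda,V)$ do not form families: the abelian quotient is not
unique over a non-reduced base, and its dimension may drop at special
points. We replace $V$ with a \emph{period map}. Let $B$ be the
semi-abelian variety defined by $(A,\Lambda)$. The Lie algebra $H(B)$
of its universal vector extension, that is, its first de Rham
homology, extends canonically to infinitesimal thickenings of the base
and maps to $\Lie G$ there. Theorem \ref{thm:cla} states that an
anti-affine group over an excellent $\bQ$-scheme is the same thing as
a vector bundle $L$, a pair $(A_Z,\Lambda_Z)$ on each stratum $Z$ of a
stratification, and surjections
$$
p_Z : H(B_Z) \longrightarrow L
$$
on the formal neighbourhoods of the strata. There are two conditions.
Along $Z$, the kernel of $p_Z$ must lie in the kernel of
$H(B_Z) \to \Lie B_Z$; and the maps $p_Z$ must satisfy one linear
identity along each formal arc in $S$. If we allow non-surjective
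period maps, we obtain an equivalence of categories for \emph{all}
smooth separated commutative groups with connected fibres.

\smallskip

Near a point of positive characteristic, an anti-affine group is
semi-abelian; this is an easy consequence of the case of a field. Over
a general base, the two descriptions are glued together.

\smallskip

Brion's two cases can be made explicit. Over a local artinian ring $R$
containing $\bQ$, the subspace $V$ is replaced with a direct summand
of $H(B) \otimes_k R$ (Theorem \ref{thm:art}). Over a discrete
valuation ring containing $\bQ$, the anti-affine models of a given
group correspond to the anti-affine semi-abelian subvarieties of the
N\'eron reduction whose periods span the generic Lie algebra (Theorem
\ref{thm:dvr}). For instance, an abelian surface may have infinitely
many anti-affine models (Example \ref{ex:ell}).

\smallskip

Several ideas come from earlier work. The infinitesimal rigidity of
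universal extensions goes back to Grothendieck and to Mazur and
Messing \cite{MM74}, and our period data are an algebraic counterpart
of the description of semi-abelian varieties by their periods
\cite[Sec.~10.1]{De74}. Our full faithfulness statement is in the
spirit of Grothendieck's theorem on homomorphisms of abelian schemes
\cite{Gr66}. Weil restriction is used much as in \cite{Ed92}, and
closures of subgroups in characteristic $0$ are also studied in
\cite{Ki24}. Achinger and Youcis \cite{AY24} use Artin's theorems
\cite{Ar70} to glue a space over an open set to a formal space, given
an open embedding of rigid spaces. We use the same theorems, but no
such embedding is given to us. The main new step is to construct the
group from an identity between linear maps along arcs.

\smallskip

Two limitations should be mentioned. We work with group algebraic
spaces, among which the group schemes form a full subcategory. The two
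notions agree if $\dim S \leq 1$, and we do not know whether
anti-affine groups are always schemes. Also, in positive
characteristic we regard semi-abelian groups as known, and add nothing
to the theory of their degenerations \cite{FC90}.

\bigskip

\noindent
{\bf Notation and conventions.}
Base schemes are noetherian. An \emph{$S$-group} is a commutative
group algebraic space over $S$ which is smooth, separated and of
finite type, with connected fibres. It is a scheme if $\dim S \leq 1$
\cite[Thm.~4.B]{An73}. For group schemes, separatedness follows from
the other conditions \cite[Exp.~VIB, Cor.~5.5]{SGA3}. The
\emph{derivative} of a homomorphism is the induced map of Lie
algebras.

A quasi-coherent sheaf $M$ is also viewed as the group functor
$T \mapsto \Gamma(T,M_T)$, and all extensions are commutative. Over a
field $k$ of characteristic $0$, a $k$-group is in a unique way an
extension of a semi-abelian variety, its \emph{semi-abelian quotient},
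by a vector group.

Given an open subset $U \subset S$, a \emph{modification} of $(S,U)$
is the blow-up of a closed subscheme with support $S \setminus U$. It
contains $U$ as the complement of an effective Cartier divisor. A
composite of modifications is a modification. We cite \cite{Br09} by
the numbering of its arXiv version.

\section{Basic properties}

\subsection{Characterizations of anti-affine groups}
\label{subsec:cha}

Let $X \to S$ be smooth, separated and of finite type, with connected
fibres and a section $e$. For a coherent sheaf $M$ on $S$, every
associated point of $\cO_X \otimes M$ is the generic point of a fibre,
and hence specializes to a point of $e(S)$. Together with Krull's
intersection theorem, this shows that two morphisms from $X$ to a
separated $S$-space are equal if they agree on all infinitesimal
neighbourhoods of $e(S)$. Over a $\bQ$-scheme, the exponential
identifies the formal group of an $S$-group with that of its Lie
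algebra. Thus, \emph{in characteristic $0$ a homomorphism of
$S$-groups is determined by its derivative}.

\begin{lemma}\label{lem:equ}
For a flat separated group algebraic space $G$ of finite type over
$S$, the following are equivalent:
\pt{i} $G$ is anti-affine.
\pt{ii} All fibres of $G$ are anti-affine.
\pt{iii} $G$ is an $S$-group whose fibres at closed points are
anti-affine.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies that $G$ is smooth with
connected fibres. So it suffices to show that such a group is
anti-affine and commutative if its fibres at closed points are
anti-affine. We may assume that $S = \Spec R$ with $(R,\fm)$ local.

For an $R$-module $M$, let $\Phi(M)$ be the module of sections of
$\cO_G \otimes M$ that vanish along $e$. The functor $\Phi$ is left
exact and $\Phi(R/\fm) = 0$, so it vanishes on modules of finite
length. If $M$ is finitely generated, an element of $\Phi(M)$ is
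therefore zero modulo every $\fm^n$. It then vanishes near the origin
of the closed fibre, to which all associated points specialize. So
$\Phi(M) = 0$, and this extends to all $M$ by direct limits. Taking
for $M$ an $R$-algebra yields (i).

The conjugation action of $G$ on an infinitesimal neighbourhood of $e$
is given by a morphism to an affine group, and hence is trivial by
(i). Thus the commutator map is trivial.
\end{proof}

\subsection{Gluing and extension}

\begin{lemma}\label{lem:glu}
Let $X$ and $T$ be separated algebraic spaces of finite type over $S$,
and $Y \subset X$ a closed subspace with infinitesimal neighbourhoods
$Y_n$. Let $X' \to X$ be proper, and an isomorphism over
$X \setminus Y$. Suppose given a morphism $X' \to T$ and compatible
morphisms $Y_n \to T$, which agree on all $X' \times_X Y_n$. Then they
come from a unique morphism $X \to T$.
\end{lemma}

\begin{proof}
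By the Artin--Rees lemma, $X'' := X' \sqcup Y_n \to X$ is
schematically dominant for large $n$. This gives uniqueness. Let
$\Gamma \subset X \times_S T$ be the schematic image of $X''$. Then
$\Gamma \to X$ is proper, schematically dominant, quasi-finite, and an
isomorphism outside $Y$; in particular, it is finite. The formal
completion of $\Gamma$ over $Y$ has two morphisms to $T$: the
projection, and the one given by the $Y_m$. They agree on the
completion of $X''$. The map from $\cO_{\Gamma}$ to the direct image
of $\cO_{X''}$ is injective, and remains so after completion by the
theorem on formal functions. So the two morphisms are equal, and
$\Gamma \times_X Y \to Y$ is a closed immersion. By Nakayama's lemma,
$\Gamma \to X$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:clo}
Let $X$ be a smooth separated commutative group algebraic space of
finite type over a $\bQ$-scheme $S$. Let $U \subset S$ be open, and
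$\Gamma \subset X_U$ a closed $U$-subgroup. After a modification of
$(S,U)$, the schematic closure $\overline{\Gamma}$ is a smooth
subgroup of $X$. Its fibrewise neutral component is an $S$-group
extending $\Gamma$, whose Lie algebra is a subbundle of $\Lie X$.
\end{lemma}

\begin{proof}
After a modification, $\overline{\Gamma}$ is flat
\cite[Thm.~5.7.9]{RG71}. Then $\Gamma \times_U \Gamma$ is
schematically dense in
$\overline{\Gamma} \times_S \overline{\Gamma}$, so
$\overline{\Gamma}$ is a subgroup. It is smooth by Cartier's theorem,
and hence its neutral component is open (see
\cite[Exp.~VIB, Thm.~3.10]{SGA3}, \cite[Sec.~2]{Ki24}).
\end{proof}

\begin{lemma}\label{lem:ext}
Let $D \subset S$ be an effective Cartier divisor with complement $U$.
Let $N$ be an $S$-group and $W$ a vector bundle on $S$. Every
extension of $N_U$ by $W_U$ is the restriction of an extension of $N$
by $W(nD)$, for large $n$.
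\end{lemma}

\begin{proof}
An extension is a torsor on $N$, together with an isomorphism of
torsors on $N \times_S N$ that satisfies the associativity and
commutativity identities. As $U \to S$ is affine, the cohomology of
$W$ on $N_U$ is the direct limit of that of $W(nD)$ on $N$, and
likewise for $N \times_S N$. So the torsor and the isomorphism extend
for large $n$. The identities persist by density.
\end{proof}

We shall also use two theorems of Artin \cite{Ar70}, in the form given
in \cite{St}. A morphism of locally noetherian formal algebraic spaces
is \emph{rig-\'etale} if it is adic, locally of finite type, and its
naive cotangent complex is locally killed by an ideal of definition.

\step{Dilatations} \cite[Tags 0ARB, 0ARW]{St}. Let $\widehat X$ be the
completion of a noetherian algebraic space $X$ along a closed subset.
Completion is an equivalence between the morphisms $X' \to X$, locally
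of finite type, that are isomorphisms outside this subset, and the
rig-\'etale morphisms $g : \fX' \to \widehat X$. Moreover, $X' \to X$
is separated if $g$ is separated and has rig-surjective diagonal. The
latter holds if $g$ is injective on adic points with values in
complete discrete valuation rings.

\step{Contractions} \cite[Tags 0GH7, 0GIB]{St}. Let $X'$ be an
algebraic space of finite type over an excellent scheme $S$. Let
$g : \widehat{X'} \to \fX$ be a formal modification over $S$, where
$\widehat{X'}$ is the completion along a closed subset and
$\fX_{\red}$ is of finite type over $S$. Then $g$ is the completion of
a proper morphism $X' \to X$ which is an isomorphism outside
$\fX_{\red}$, with $X$ locally of finite type over $S$. The completion
of a proper morphism that is an isomorphism outside the given closed
subset is a formal modification, and so is any adic base change of it.

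\section{Structure}

\subsection{Semi-abelian groups}
\label{subsec:sab}

An $S$-group is \emph{semi-abelian} if its fibres are. We say that it
has \emph{constant rank} if it is an extension of an abelian scheme
$A$ by a torus. Such extensions are classified by homomorphisms
$c : \Lambda \to A^{\vee}$, where $\Lambda$ is the sheaf of characters
of the torus \cite[Sec.~10.2]{De74}. By \cite[Prop.~3.1]{Br09} and
Lemma \ref{lem:equ}, the extension is anti-affine if and only if $c$
is injective on geometric fibres.

\begin{proposition}\label{prop:pos}
The points at which an $S$-group $G$ has a semi-abelian fibre form an
open set. If $G$ is anti-affine, this set contains all points of
positive characteristic.
\end{proposition}

\begin{proof}
The second assertion is \cite[Prop.~3.2]{Br09}. The set is
constructible, since the Chevalley decomposition of a geometric fibre
spreads out. If it is not stable under generization, we may assume
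that $S$ is the spectrum of a strictly henselian discrete valuation
ring, that the special fibre is semi-abelian, and that the generic
fibre contains $\bG_a$. Let $Y$ be the closure of this subgroup, and
$\ell$ a prime invertible on $S$. Multiplication by $\ell$ is \'etale
on the flat group $Y$, so its kernel is \'etale and separated over
$S$. This kernel is generically trivial, and hence trivial. But the
special fibre of $Y$ is a subgroup of dimension $1$ of a semi-abelian
variety, and so has points of order $\ell$.
\end{proof}

\subsection{Vector extensions and period maps}
\label{subsec:vec}

From now until Subsection \ref{subsec:cla}, all schemes are
$\bQ$-schemes. Put $S_0 := S_{\red}$, and let $B$ be a semi-abelian
$S_0$-group of constant rank, with torus $T$ and abelian quotient $A$.
Let $E(A)$ be the universal vector extension of $A$, and
$$
E(B) := B \times_A E(A), \qquad H(B) := \Lie E(B).
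$$
Denote by $\pi : H(B) \to \Lie B$ the projection, and by $F(B)$ its
kernel. Over a field, $F(B) = H^1(A,\cO_A)^*$.

Suppose that $S_0$ is affine, and let $M$ be coherent. For a vector
bundle $W$, every homomorphism $W \to M$ is linear and
$\Ext^1(W,M) = 0$, since the characteristic is $0$. We have
$\Hom(A,M) = 0$, and $\Hom(F(B),M) \to \Ext^1(A,M)$ is bijective
\cite[Chap.~I, Sec.~1]{MM74}. Also, $\Hom(T,M) = \Ext^1(T,M) = 0$
\cite[Exp.~IX, Thm.~3.1]{SGA3}. The long exact sequences now give
\begin{equation}\label{eqn:van}
\Hom(E(B),M) = \Ext^1(E(B),M) = 0.
\end{equation}
So, over any $S_0$, a homomorphism $B \to B'$ lifts uniquely to a
homomorphism from $E(B)$ to any given vector extension of $B'$.

\begin{lemma}\label{lem:rig}
Let $G$ be an $S$-group.
\pt{i} If $E$ is an $S$-group with $E_{S_0} = E(B)$, then every
homomorphism $E(B) \to G_{S_0}$ lifts uniquely to a homomorphism
$E \to G$.
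\pt{ii} Let $W$ be a vector bundle and $w : W \to \Lie G$ a linear
map. If $w$ is the derivative of a homomorphism over $S_0$, then it is
the derivative of a unique homomorphism $\exp(w) : W \to G$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine. Let $\fn$ be its nilradical. We lift
a homomorphism $X \to G$, where $X = E$ or $W$, from $V(\fn^n)$ to
$V(\fn^{n+1})$. Its local liftings as a morphism form a torsor on
$X_{S_0}$ under $M := \Lie G \otimes \fn^n/\fn^{n+1}$. Addition makes
this torsor an extension of $X_{S_0}$ by $M$, whose splittings are the
liftings as a homomorphism. In (i), there is exactly one splitting by
(\ref{eqn:van}). In (ii), the splittings form a torsor under the
linear maps $W_{S_0} \to M$, and exactly one has derivative $w$.
\end{proof}

Locally on $S$, the group $B$ lifts to $S$: the abelian scheme lifts
\cite[Thm.~8.5.23]{Il05}, the sheaf $\Lambda$ lifts, and so does $c$
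by smoothness of $A^{\vee}$. Hence $E(B)$ lifts locally. By Lemma
\ref{lem:rig}, these liftings glue to an $S$-group $E(B/S)$, unique up
to unique isomorphism. It is functorial in $B$ and commutes with base
change. We put $H(B/S) := \Lie E(B/S)$, and write $E(f)$, $H(f)$ for
the maps induced by a homomorphism $f$.

We call an $S$-group $G$ \emph{uniform} if $G_{S_0}$ is a vector
extension of such a group $B$. Then $B$ is unique, as $S_0$ is
reduced. The canonical map $E(B) \to G_{S_0}$ lifts uniquely to
$$
u : E(B/S) \longrightarrow G.
$$
Its derivative $p$ is the \emph{period map} of $G$.

A \emph{uniform datum} on $S$ is a quadruple $(L,B,q,p)$. Here $L$ is
a vector bundle on $S$, the group $B$ is as above, and
$$
q : L_{S_0} \longrightarrow \Lie B, \qquad
p : H(B/S) \longrightarrow L
$$
are linear maps such that $q p = \pi$ over $S_0$. A morphism to
$(L',B',q',p')$ is a linear map $\varphi : L \to L'$ for which there
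is a homomorphism $f : B \to B'$ with
$$
q' \varphi = \Lie(f) \, q \ \text{ over } S_0, \qquad
\varphi \, p = p' H(f).
$$
As $q$ is surjective, $f$ is unique. A uniform group defines a uniform
datum with $L = \Lie G$. This is functorial, by the uniqueness
properties of $u$.

\begin{proposition}\label{prop:vec}
This functor is an equivalence between uniform $S$-groups and uniform
data. Moreover, $G$ is anti-affine if and only if $B$ is anti-affine
and $p$ is surjective.
\end{proposition}

\begin{proof}
The functor is faithful, so we may argue locally and assume $S$
affine. Given a datum, choose a vector bundle $W$ and $w : W \to L$
such that $qw = 0$ over $S_0$ and
$(p,w) : H(B/S) \oplus W \to L$ is surjective. The kernel $M$ of
$(p,w)$ is a subbundle, and $M_{S_0} \subset F(B) \oplus W_{S_0}$. By
Lemma \ref{lem:rig}, it exponentiates to a homomorphism
$M \to E(B/S) \times W$. This is a closed immersion, since it is so
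over $S_0$. The quotient
\begin{equation}\label{eqn:quo}
(E(B/S) \times W)/M
\end{equation}
is a uniform group with the given datum. If the datum comes from $G$,
then $(u,\exp(w))$ kills $M$ and maps (\ref{eqn:quo}) to $G$. This map
is an isomorphism, as it is so over $S_0$. Given a morphism $\varphi$
to the datum of $G'$, the homomorphism $(u' E(f), \exp(\varphi w))$
has derivative $\varphi \circ (p,w)$. Hence it descends to a
homomorphism $G \to G'$ with derivative $\varphi$.

For the last assertion we may work over a field. If $G$ is
anti-affine, then so is its quotient $B$; the cokernel of $u$ is a
vector group, and hence is trivial. Conversely, if $B$ is anti-affine,
then so is $E(B)$ \cite[Prop.~3.3, Prop.~3.5]{Br09}. If in addition
$p$ is surjective, then $G$ is a quotient of $E(B)$.
\end{proof}

Over a local artinian ring $(R,\fm)$ with residue field $k$, every
group is uniform. Applying Lemma \ref{lem:rig} (ii) to $W = \cO$ and
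evaluating at $1$, we obtain a homomorphism, functorial in $G$,
\begin{equation}\label{eqn:exp}
\{ w \in L \mid q(w \bmod \fm) = 0 \} \longrightarrow
\ker \big( G(R) \to B(k) \big).
\end{equation}
It is bijective: this is clear over $k$, and on $\fm L$ it is the
exponential of the formal group.

\subsection{Degeneration along arcs}
\label{subsec:arc}

Let $k$ be a field of characteristic $0$, and $B$ a semi-abelian
variety over $K := k((t))$. Let $N$ be the neutral component of its
N\'eron lft-model over $k[[t]]$ \cite[Thm.~10.2.2]{BLR90}. We denote
by $B^{\flat}$ the semi-abelian quotient of $N_k$. By Lemma
\ref{lem:ext}, we may choose a vector extension $\cE$ of $N$ with
generic fibre $E(B)$. Then $\cE_k$ has semi-abelian quotient
$B^{\flat}$. The period maps of $\cE$ modulo the powers of $t$ yield a
map $H(B^{\flat}) \otimes_k k[[t]] \to \Lie \cE$, and hence a
$k$-linear map
$$
\iota : H(B^{\flat}) \longrightarrow H(B).
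$$
By construction, $\pi \iota$ takes values in $\Lie N$, and its
reduction to $\Lie B^{\flat}$ is the projection $\pi$ of $B^{\flat}$.

An \emph{arc} is a finite free $k[[t]]$-algebra $R$ such that
$R_{\red} = k[[t]]$, for some field $k$. Let $L$ be a free $R$-module
of finite rank. Suppose given a uniform datum
$(L[1/t],B,q_{\eta},p_{\eta})$ over the local artinian ring $R[1/t]$,
and compatible uniform data $(L/\fm^n L,C,q_s,p_s)$ over the rings
$R/\fm^n$. Since these rings contain their residue fields $K$ and $k$,
we may view the period maps as a $K$-linear and a $k$-linear map
$$
p_{\eta} : H(B) \longrightarrow L[1/t], \qquad
p_s : H(C) \longrightarrow L.
$$
We say that the data \emph{match} if $q_{\eta}$ maps $L$ to $\Lie N$,
and there is a closed immersion of groups $j : C \to B^{\flat}$ such
that
\begin{equation}\label{eqn:mat}
\Lie(j) \, q_s = \bar q_{\eta}, \qquad
p_s = p_{\eta} \, \iota \, H(j).
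\end{equation}
Here $\bar q_{\eta}$ denotes the composite
$L \to \Lie N \to \Lie B^{\flat}$.

\begin{proposition}\label{prop:arc}
The data of any group $G$ over an arc $R$ match.
\end{proposition}

\begin{proof}
Let $G_0$ be the restriction of $G$ to $k[[t]]$. The N\'eron mapping
property gives a homomorphism $G_0 \to N$. It induces
$j : C \to B^{\flat}$, which satisfies the first identity.

We use two facts on torsion. Over the strict henselization of
$k[[t]]$, torsion points of a special fibre lift uniquely to torsion
sections. Also, vector extensions do not change torsion. So a torsion
point $x$ of $C$ lifts to a torsion section $\tilde x$ of $G_0$. If
$j(x) = 0$, then the image of $\tilde x$ in $N$ has trivial reduction,
and hence is zero. Then $\tilde x$ is generically a torsion point of a
vector group, so $x = 0$. Thus $j$ is injective on torsion, and
therefore a closed immersion.

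For the second identity, apply Lemma \ref{lem:clo} to the graph of
$$
u : E(B)_{R[1/t]} \longrightarrow G_{R[1/t]}
$$
in $\cE_R \times G$. A modification of $(\Spec R, \Spec R[1/t])$ is
finite, since it is trivial on the reduced scheme. So it is given by
an arc $R'$ with $R \subset R' \subset R[1/t]$, and we may replace $R$
with $R'$. Let $\overline{\Gamma}$ be the smooth closure of the graph,
and $C'$ the semi-abelian quotient of the neutral component of its
special fibre. The projection to $G$ induces $a : C' \to C$. The
projection to $\cE$ induces $ja$, since the two resulting maps to $N$
over $k[[t]]$ agree generically. By functoriality, the period map of
$\overline{\Gamma}{}^0$ at the closed point is
$$
(\iota \, H(ja), \; p_s H(a)).
$$
It takes values in the graph of $p_{\eta}$. So the desired identity
holds after composition with $H(a)$.

It remains to see that $H(a)$ is surjective. For $\tilde x$ as above,
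its image in $N$ lifts to a torsion section $y$ of $\cE$. Generically,
$u(y)$ and $\tilde x$ are torsion points with the same image in $B$,
and hence are equal. So $(y,\tilde x)$ is a section of
$\overline{\Gamma}$. As torsion is dense in $C$, it follows that $a$
is surjective. The cokernel of $E(a)$ is then a vector group, and is
trivial by (\ref{eqn:van}).
\end{proof}

Applying this to another choice of $\cE$ shows that $\iota$ is
independent of that choice. Applying it to a semi-abelian group $G$
over $k[[t]]$ and comparing dimensions, we recover the fact that
$G \to N$ is an isomorphism.

\subsection{Period data}
\label{subsec:per}

A \emph{stratification} of $S$ is a finite partition into reduced
locally closed subschemes $Z$. We write $Z_n$ for the $n$th
infinitesimal neighbourhood of $Z$. Consider a vector bundle $L$ on
$S$, a stratification, and for each stratum a compatible system of
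uniform data
$$
(L_{Z_n}, B_Z, q_Z, p_Z) \quad \text{on the schemes } Z_n .
$$
Every local artinian $S$-scheme factors through some $Z_n$, and so
inherits a uniform datum. We call this collection a \emph{period
datum} if, for every arc $R$ and every morphism $\Spec R \to S$, the
induced data match. (For arcs within a single stratum this is
automatic, by Propositions \ref{prop:vec} and \ref{prop:arc}.)

A morphism of period data is a linear map $L \to L'$ that induces a
morphism of uniform data over every ring $\cO_{S,s}/\fm_s^n$. In
particular, refining the stratification does not change the
isomorphism class. Period data pull back along arbitrary morphisms.

An $S$-group $G$ is uniform on the strata of some stratification, as
one sees by spreading out from generic points. By Proposition
\ref{prop:arc}, it therefore defines a period datum $\cP(G)$ with
$L = \Lie G$.

\begin{proposition}\label{prop:ful}
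The functor $G \mapsto \cP(G)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $\varphi : \cP(G) \to \cP(G')$ be a morphism. We must show that it
is the derivative of a homomorphism. By noetherian induction, we may
assume this over every closed subscheme other than $S$. By Proposition
\ref{prop:vec}, it holds over the local ring at a generic point, and
hence over a non-empty open set $U$.

Apply Lemma \ref{lem:clo} to the graph over $U$. Over a modification
$S'$, we get an $S'$-group $\Gamma \subset (G \times G')_{S'}$. Its
Lie algebra is the graph of $\varphi$, since these two subbundles
agree over $U$. So $\Gamma \to G_{S'}$ is \'etale, and surjective as
the fibres are connected. Its kernel is \'etale, separated and trivial
over the dense open set $U$, and hence is trivial. Thus $\varphi$
integrates over $S'$.

It also integrates over the infinitesimal neighbourhoods of
$S \setminus U$. All these homomorphisms are compatible, being
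determined by their derivatives. Lemma \ref{lem:glu}, applied to
$G_{S'} \to G$, glues them to a morphism $G \to G'$. By the uniqueness
in that lemma, this is a homomorphism with derivative $\varphi$.
\end{proof}

\subsection{Existence}
\label{subsec:exi}

We first check that there are enough arcs.

\begin{lemma}\label{lem:eno}
Let $O$ be a complete noetherian local $\bQ$-algebra with residue
field $\kappa$, and $\delta$ a non-zero-divisor in its maximal ideal.
For each non-zero $a \in O$, there is a finite homomorphism from $O$
to an arc, under which $a$ is non-zero and $\delta$ is not nilpotent.
\end{lemma}

\begin{proof}
By Krull's theorem, $a$ is non-zero in $Q := O[1/\delta]/\fp^n$ for
some maximal ideal $\fp$ and some $n$. Let $O_1$ be the image of $O$
in $Q$. As $O_1[1/\delta] = Q$ is artinian, $O_1$ has dimension $1$
and parameter $\delta$. So it is finite over $\kappa[[\delta]]$. The
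residue field of $Q$ is separable over $\kappa((\delta))$, and hence
lifts to a subfield of $Q$. The integral closure of $\kappa[[\delta]]$
in this subfield has the form $k[[t]]$. The subring of $Q$ generated
by $O_1$ and $k[[t]]$ is the required arc.
\end{proof}

\begin{proposition}\label{prop:exi}
If $S$ is excellent, then every period datum $\cP$ on $S$ is
isomorphic to $\cP(G)$ for some $S$-group $G$.
\end{proposition}

\begin{proof}
By noetherian induction, we may assume that $\cP$ comes from a group
over every closed subscheme other than $S$. Such groups are unique up
to unique isomorphism, by Proposition \ref{prop:ful}.

Let $Y$ be a reduced irreducible component of $S$, with generic point
$\eta$. Let $U$ be an irreducible open neighbourhood of $\eta$ in $S$,
contained in a stratum, and put $U_0 := U_{\red}$. We shall shrink $U$
in the first step, and then keep it fixed. Over $U$ we have a uniform
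datum $(L,B,q,p)$, which comes from a $U$-group $G_U$ by Proposition
\ref{prop:vec}.

The plan is to extend $G_U$, after blowing up, to a group whose Lie
algebra contains $L$; then to cut the Lie algebra down to $L$; and
finally to descend to $S$.

\step{Step 1. Over a modification $Y'$ of $(Y,U_0)$, the group
$G_{U_0}$ extends to a $Y'$-group $X_0$ such that the identity of
$L_{U_0}$ extends to a linear map $L_{Y'} \to \Lie X_0$.}

By Gabber's lemma \cite[Thm.~1.6]{De85}, an abelian scheme on a dense
open subset of $Y$ extends to a semi-abelian scheme after a proper
surjective base change. Pass to a generically finite closed subscheme,
to a finite cover, and to a resolution of singularities \cite{Te08}.
We obtain a proper, generically finite surjection
$\widetilde Y \to Y$ with $\widetilde Y$ regular and integral, over
which the torus of $B_{\eta}$ is generically split, and its abelian
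quotient extends to a semi-abelian scheme $\cA$.

Every extension of the generic fibre of $\cA$ by $\bG_m$ extends to
$\cA$. Indeed, the corresponding rigidified line bundle extends to a
rigidified line bundle $\cL$ on the regular scheme $\cA$. The group
law is a generic trivialization of
$m^* \cL \otimes \mathrm{pr}_1^* \cL^{-1} \otimes
\mathrm{pr}_2^* \cL^{-1}$. Its divisor is pulled back from
$\widetilde Y$ and is trivial along the zero section, so it vanishes.
Thus $B_{\eta}$ extends to a semi-abelian group $\cB$ over
$\widetilde Y$.

The completed local ring at a point of codimension $1$ of
$\widetilde Y$ is an arc, over which $\cB = N$. By the matching
condition, the rational map $q$ from $L$ to $\Lie \cB$ has no pole
there. Hence $q$ is regular on $\widetilde Y$.

Shrink $U$ so that $\widetilde Y$ is finite and flat over $U_0$, the
groups $\cB$ and $B$ agree above $U_0$, and $\ker q$ is free. Blow up
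$\widetilde Y$ so that the preimage of $U_0$ is the complement of a
Cartier divisor. By Lemma \ref{lem:ext}, the pull-back of $G_{U_0}$
extends to a vector extension $\widetilde X$ of $\cB$. As $q$ is
regular, the rational map from $L$ to $\Lie \widetilde X$ has poles
only in the vector part. They disappear when we increase the integer
$n$ of that lemma.

After a modification of $(Y,U_0)$, the strict transform of
$\widetilde Y$ is finite and flat \cite[Thm.~5.2.2]{RG71}. Let $P$ be
the Weil restriction of $\widetilde X$ along this finite flat map. It
is a smooth separated group algebraic space of finite type
\cite[Sec.~3]{Ry11}. By adjunction, $G_{U_0}$ is a closed subgroup of
$P_{U_0}$, and its Lie algebra inclusion extends to $L \to \Lie P$.
Lemma \ref{lem:clo} now yields $Y'$ and $X_0$. The map $L \to \Lie P$
factors through the subbundle $\Lie X_0$, since it does so over $U_0$.

\step{Step 2. There is a proper morphism $S' \to S$, an isomorphism
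over $U$, such that $U$ is the complement of an effective Cartier
divisor $D \subset S'$, and $G_U$ extends to an $S'$-group $X$ such
that the identity of $L_U$ extends to a linear map
$\varphi : L_{S'} \to \Lie X$.}

Blow up in $S$ the product of the ideals of $S \setminus U$ and of the
centre of $Y' \to Y$. This gives a modification $S'$ of $(S,U)$ such
that $S'_{\red}$ maps to $Y'$. Pull $X_0$ back to $S'_{\red}$. Let
$i : U \to S'$ be the inclusion, $D$ the boundary divisor, and $\fn$
the nilradical of $\cO_{S'}$. The subalgebras
$\cO_m \subset i_* \cO_U$ generated by $\fn(mD)$ are coherent, and
their union is
$$
\cO_{\infty} = \cO_{S'} + i_* \fn_U
= \cO_{S'_{\red}} \times_{i_* \cO_{U_0}} i_* \cO_U .
$$
So the relative spectrum of $\cO_{\infty}$ is the pushout of the
thickening $U_0 \to U$ and the affine morphism $U_0 \to S'_{\red}$.
Flat algebraic spaces and their morphisms glue along such pushouts
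\cite[Tag 07SW]{St}. Thus $X_0$ and $G_U$ glue to a flat group over
$\cO_{\infty}$, and the maps from $L$ to their Lie algebras glue as
well. This group is smooth, separated and of finite presentation,
since it is so modulo a nilpotent ideal. Hence the group and the
linear map descend to some $\cO_m$. Replace $S'$ with the spectrum of
$\cO_m$.

\step{Step 3. The map $\varphi$ is a morphism
$\cP_{S'} \to \cP(X)$. At each point, the associated homomorphism of
semi-abelian varieties is a closed immersion.}

This is clear over $U$. Let $s \in D$, let $O$ be the completed local
ring at $s$, and let $\delta$ be a local equation of $D$. Write
$(C,q_s,p_s)$ and $(C^X,q_s^X,p_s^X)$ for the two data over $O$.

Consider an arc as in Lemma \ref{lem:eno}. Its generic point maps to
$U$, where $\varphi$ identifies the two data. Both satisfy
(\ref{eqn:mat}), with closed immersions $j$ and $j^X$ into the same
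group $B^{\flat}$. The first identities give
$$
\Lie(j) \, q_s = \Lie(j^X) \, q_s^X \varphi.
$$
So the Lie algebra of $j(C)$ is contained in that of $j^X(C^X)$.
Therefore $j = j^X h$ for a closed immersion $h$, which satisfies
$\Lie(h) \, q_s = q_s^X \varphi$. This shows that $\Lie(h)$ is defined
over $\kappa(s)$ and is independent of the arc. By Galois descent, the
same holds for $h$. The second identities in (\ref{eqn:mat}) now give
$$
\varphi \, p_s = p_s^X H(h)
$$
along each of our arcs. Both sides are linear maps between free
$O$-modules, so they are equal by Lemma \ref{lem:eno}.

\step{Step 4. The datum $\cP_{S'}$ comes from an $S'$-group $G'$.}

By the induction hypothesis, $\cP$ comes from a group over each
infinitesimal neighbourhood of $D$. These groups form a smooth
separated formal group $\fG'$ over the completion of $S'$. By Step 3
and Proposition \ref{prop:ful}, there is a homomorphism
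$g : \fG' \to \widehat X$ with derivative $\varphi$. Since both groups
are smooth and $\varphi$ is invertible outside $D$, the morphism $g$
is rig-\'etale. By the theorem on dilatations, it is the completion of
a morphism $G' \to X$ which is an isomorphism over $U$.

The space $G'$ is smooth and of finite type over $S'$, with connected
fibres, as we see over $U$ and over the neighbourhoods of $D$. Apply
the same equivalence of categories over $X \times_{S'} X$, to
$G' \times_{S'} G'$ and to the pull-back of $G'$ under addition. It
algebraizes the addition of $\fG'$. The zero section and the inverse
are treated in the same way, and the axioms of a commutative group
hold by faithfulness.

To prove separatedness, let $R$ be a complete discrete valuation ring
over $S'$, with generic point in $U$ and closed point in $D$. We must
show that a formal point $\sigma \in \fG'(R)$ with $g(\sigma) = 0$ is
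zero. Since $h$ is a closed immersion, $\sigma$ has trivial image in
the semi-abelian quotient of the special fibre. By (\ref{eqn:exp}),
it is the exponential of some $w \in L_R$, and $\varphi(w) = 0$. But
$\varphi$ is injective on $L_R$, so $\sigma = 0$.

Thus $G'$ is an $S'$-group. The maps $\Lie G' \to \Lie X$ and
$\varphi$ are injective. They have the same image, since this holds
over $U$ and after completion along $D$. The resulting isomorphism
$\Lie G' \simeq L_{S'}$ identifies $\cP(G')$ with $\cP_{S'}$.

\step{Step 5. The group $G'$ descends to $S$.}

Put $\Sigma := S \setminus U$. By induction, $\cP$ comes from a formal
group $\fG$ over the completion of $S$ along $\Sigma$, and $\fG'$ is
its pull-back. Hence $\fG' \to \fG$ is a formal modification. By the
theorem on contractions, it is the completion of a proper morphism
$G' \to G$ which is an isomorphism over $U$. As before, $G$ is smooth
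and of finite type over $S$, with connected fibres. It is separated,
since it receives a proper surjection from the separated space
$G' \sqcup G_{\Sigma}$.

Apply Lemma \ref{lem:glu} to $G' \times_{S'} G' \to G \times_S G$, to
$G' \to G$ and to $S' \to S$. The group structures of $G'$ and $\fG$
glue to a commutative group structure on $G$. The map
$\Lie G' \to (\Lie G)_{S'}$ is bijective, as it is so over $U$ and
along $D$. A last application of Lemma \ref{lem:glu}, with target
$\operatorname{Isom}(L,\Lie G)$, gives an isomorphism
$L \simeq \Lie G$ that extends the given ones over $U$ and over the
neighbourhoods of $\Sigma$. It identifies $\cP$ with $\cP(G)$.
\end{proof}

\subsection{Classification of anti-affine groups}
\label{subsec:cla}

We now return to arbitrary characteristics, and put
$S_{\bQ} := S \times_{\bZ} \Spec \bQ$. The preceding propositions
yield our main result.

\begin{theorem}\label{thm:cla}
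Let $S$ be an excellent scheme.
\pt{i} If $S$ is a $\bQ$-scheme, then $G \mapsto \cP(G)$ is an
equivalence between $S$-groups and period data on $S$. The anti-affine
groups correspond to the collections consisting of a vector bundle $L$
and, for each stratum $Z$ of a stratification,
\begin{itemize}
\item an abelian scheme $A_Z$ and a homomorphism
$\Lambda_Z \to A_Z^{\vee}$ from a locally constant sheaf of lattices,
injective on geometric fibres, with associated semi-abelian group
$B_Z$;
\item compatible surjections $p_Z : H(B_Z/Z_n) \to L_{Z_n}$, whose
kernel over $Z$ is contained in $F(B_Z)$;
\end{itemize}
subject to the condition that, along each arc,
$p_s = p_{\eta} \, \iota \, H(j)$ for some closed immersion of groups
$j : C \to B^{\flat}$.
\pt{ii} If all closed points of $S$ have positive characteristic, then
the anti-affine $S$-groups are exactly the semi-abelian $S$-groups for
which the map $c$ is injective at every closed point.
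\pt{iii} In general, the isomorphism classes of anti-affine $S$-groups
correspond bijectively to those of the quadruples $(\cP,U,B,\theta)$.
Here $\cP$ is a collection on $S_{\bQ}$ as in {\rm (i)}; the open set
$U \subset S$ contains all points of positive characteristic, and
$U_{\bQ}$ is the locus where $q$ is bijective; $B$ is a semi-abelian
$U$-group with $c$ injective at all points; and $\theta$ is an
isomorphism between $\cP(B)$ and $\cP$ over $U_{\bQ}$.
\end{theorem}

\begin{proof}
(i) The equivalence is given by Propositions \ref{prop:ful} and
\ref{prop:exi}. By Lemma \ref{lem:equ} and Proposition \ref{prop:vec},
$G$ is anti-affine if and only if every $B_Z$ is anti-affine and every
$p_Z$ is surjective. In that case $q_Z$ is determined by $p_Z$, and it
exists exactly when the kernel condition holds. Along an arc, $L$ is
generated by $p_s(H(C))$. The identity
$p_s = p_{\eta} \iota H(j)$ gives $q_{\eta} p_s = \pi \iota H(j)$.
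This map takes values in $\Lie N$, and reduces to
$\pi H(j) = \Lie(j) \, q_s p_s$. So the rest of the matching condition
follows.

(ii) This follows from Lemma \ref{lem:equ} and Proposition
\ref{prop:pos}, since an open set containing all closed points is the
whole of $S$.

(iii) An anti-affine group defines a quadruple, where $U$ is its
semi-abelian locus. Conversely, a quadruple gives a group over
$S_{\bQ}$ by (i), identified with $B$ over $U_{\bQ}$. The group and
the identification spread out to $S[1/n]$ and $U[1/n]$, for some
$n \geq 1$. As $S = U \cup S[1/n]$, we may glue. The fibres of the
resulting group are anti-affine. Isomorphisms spread out and glue in
the same way.
\end{proof}

Part (ii) applies to all schemes of finite type over $\bZ$, and to
local rings of positive residue characteristic. Excellence was used
only in Proposition \ref{prop:exi}.

\section{Some consequences}

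\subsection{Local artinian rings}

Let $R$ be a local artinian ring with residue field $k$, and $R^{sh}$
its strict henselization.

\begin{theorem}\label{thm:art}
A flat group scheme $G$ of finite type over $R$ is anti-affine if and
only if $\cO(G) = R$. The isomorphism classes of these groups
correspond bijectively to those of the following objects.
\pt{i} If $k$ has positive characteristic: the pairs $(A,\Lambda)$,
where $A$ is an abelian scheme over $R$, and
$\Lambda \subset A^{\vee}(R^{sh})$ is a Galois-stable lattice that
injects into $A^{\vee}(k_s)$.
\pt{ii} If $k$ has characteristic $0$, and a coefficient field
$k \subset R$ is chosen: the triples $(A,\Lambda,M)$, where $A$ is an
abelian variety over $k$, $\Lambda \subset A^{\vee}(k_s)$ is a
Galois-stable lattice with associated semi-abelian variety $B$, and
$M$ is a direct summand of $H(B) \otimes_k R$ such that
$M \otimes_R k \subset H^1(A,\cO_A)^*$. The corresponding group is
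$E(B)_R/M$.
\end{theorem}

\begin{proof}
Assume that $\cO(G) = R$. An embedding of $R$-modules $k \subset R$
gives $\cO(G_k) \subset \cO(G)$ by flatness. So a function on $G_k$
that vanishes at the origin is zero, and $G_k$ is anti-affine. Hence
so is $G$, by Lemma \ref{lem:equ}. The converse is clear.

In case (i), $G_k$ is semi-abelian. Its maximal torus lifts uniquely
to a subtorus of $G$ \cite[Exp.~IX, Thm.~3.6 bis]{SGA3}, and the
quotient is an abelian scheme. So Subsection \ref{subsec:sab} applies.
In case (ii), we apply Proposition \ref{prop:vec} with $M = \ker p$.
\end{proof}

For $R = k$, the annihilator of $M$ in $H^1(A,\cO_A)$ is the subspace
$V$ of \cite[Thm.~3.7]{Br09}.

\subsection{Discrete valuation rings}

Let $R$ be a discrete valuation ring with fraction field $K$ and
residue field $k$. Since the generic fibre of an anti-affine group is
anti-affine, we fix an anti-affine $K$-group $G_K$ and classify its
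models.

If $k$ has characteristic $0$, we choose an isomorphism
$\widehat R \simeq k[[t]]$. We then write $B$ for the semi-abelian
quotient of $G_K \otimes_K k((t))$, and $p$ for its period map. For a
semi-abelian subvariety $C \subset B^{\flat}$, let
$$
L_C \subset \Lie G_K \otimes_K k((t))
$$
be the $k[[t]]$-module generated by $p \, \iota (H(C))$.

\begin{theorem}\label{thm:dvr}
{\rm (i)} If $k$ has positive characteristic, then $G_K$ has at most
one anti-affine model. It exists if and only if $G_K$ has a
semi-abelian model with anti-affine special fibre.
\pt{ii} If $k$ has characteristic $0$, then the anti-affine models of
$G_K$ correspond bijectively to the anti-affine semi-abelian
subvarieties $C \subset B^{\flat}$ such that $L_C$ has rank
$\dim G_K$. The model attached to $C$ has completed Lie algebra $L_C$,
and its special fibre is a vector extension of $C$.
\end{theorem}

\begin{proof}
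(i) follows from Proposition \ref{prop:pos}, Lemma \ref{lem:equ} and
the uniqueness of semi-abelian models \cite[Prop.~I.2.7]{FC90}.

(ii) By Proposition \ref{prop:arc}, an anti-affine model defines a
subvariety $C \subset B^{\flat}$. Its completed Lie algebra is $L_C$,
since $p_s$ is surjective. Two models with the same $C$ have the same
period datum by (\ref{eqn:mat}), and hence coincide by Proposition
\ref{prop:ful}.

Conversely, let $C$ be as in the statement. N\'eron lft-models commute
with completion \cite[Sec.~10.1]{BLR90}. So Lemma \ref{lem:ext} gives
a model $X_0$ of $G_K$ over $R$ whose special fibre has semi-abelian
quotient $B^{\flat}$. Suppose that $X_i$ is an $R$-group extending
$G_K$, with completed Lie algebra $L_i$, such that the semi-abelian
quotient of its special fibre contains $C$. By Proposition
\ref{prop:arc}, we have $L_C \subset L_i$. The image of $L_C$ in
$L_i/tL_i$ is the Lie algebra of the image $Y_i$ of
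$E(C) \to (X_i)_k$.

Let $X_{i+1}$ be the dilatation of $X_i$ along $Y_i$
\cite[Sec.~3.2]{BLR90}. It is a smooth group whose special fibre is a
vector extension of $Y_i$, and hence of $C$. Moreover,
$L_{i+1} = L_C + t L_i$. Thus $L_i = L_C + t^i L_0$, which equals
$L_C$ for large $i$ by the assumption on the rank. Then the period map
of $(X_i)_k$ is surjective, and $X_i$ is anti-affine by Proposition
\ref{prop:vec} and Lemma \ref{lem:equ}.
\end{proof}

\begin{example}\label{ex:ell}
Let $C_0$ be an elliptic curve over a field $k$ of characteristic $0$.
Let $A_1$, $A_2$ be deformations of $C_0$ over $k[[t]]$, the first one
constant and the second with non-constant $j$-invariant. Their period
maps at the closed point are surjections
$$
p_i : H(C_0) \otimes_k k[[t]] \longrightarrow \Lie A_i .
$$
The kernels are direct summands of rank $1$. They are distinct, since
otherwise $A_1 \simeq A_2$ modulo every power of $t$, by Proposition
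\ref{prop:vec}. So they intersect trivially.

Let $B$ be the generic fibre of $A_1 \times A_2$; then
$B^{\flat} = C_0 \times C_0$. Let $C \subset B^{\flat}$ be the graph
of multiplication by a non-zero integer $n$. Then $L_C$ is the image
of the injective map $(p_1, n p_2)$, and so has rank $2$. Thus the
abelian surface $B$ has infinitely many anti-affine models, whose
special fibres are all isomorphic to $E(C_0)$. None of these models is
an extension of an abelian scheme by an affine group.
\end{example}

\begin{remark}
Over a discrete valuation ring, the single equality $\cO(G) = R$ is
weaker than anti-affineness: it holds for every flat model of an
anti-affine $K$-group, and in particular for the N\'eron model of any
abelian variety. In residue characteristic $0$, all such models with
connected fibres are $R$-groups. So they too are classified by the
equivalence in Theorem \ref{thm:cla} (i).
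\end{remark}

\begin{thebibliography}{RAF18}

\bibitem[AY24]{AY24}
P.~Achinger, A.~Youcis, \emph{Beauville--Laszlo gluing of algebraic
spaces}, arXiv:2410.20500.

\bibitem[An73]{An73}
S.~Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et
espaces alg\'ebriques sur une base de dimension 1}, Bull. Soc. Math.
France, M\'em. {\bf 33} (1973), 5--79.

\bibitem[Ar70]{Ar70}
M.~Artin, \emph{Algebraization of formal moduli II. Existence of
modifications}, Ann. of Math. {\bf 91} (1970), 88--135.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[Br09]{Br09}
M.~Brion, \emph{Anti-affine algebraic groups}, J. Algebra {\bf 321}
(2009), 934--952; arXiv:0710.5211.

\bibitem[Br17]{Br17}
M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc.
Sympos. Pure Math. {\bf 94} (2017); arXiv:1509.03059.

\bibitem[De74]{De74}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
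{\bf 44} (1974), 5--77.

\bibitem[De85]{De85}
P.~Deligne, \emph{Le lemme de Gabber}, Ast\'erisque {\bf 127} (1985),
131--150.

\bibitem[Ed92]{Ed92}
B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio
Math. {\bf 81} (1992), 291--306.

\bibitem[FC90]{FC90}
G.~Faltings, C.-L.~Chai, \emph{Degeneration of abelian varieties},
Springer, 1990.

\bibitem[Gr66]{Gr66}
A.~Grothendieck, \emph{Un th\'eor\`eme sur les homomorphismes de
sch\'emas ab\'eliens}, Invent. Math. {\bf 2} (1966), 59--78.

\bibitem[Il05]{Il05}
L.~Illusie, \emph{Grothendieck's existence theorem in formal
geometry}, in: Fundamental algebraic geometry, Amer. Math. Soc., 2005.

\bibitem[Ki24]{Ki24}
Y.-J.~Kim, \emph{The N\'eron model of a higher-dimensional Lagrangian
fibration}, arXiv:2410.21193.

\bibitem[MM74]{MM74}
B.~Mazur, W.~Messing, \emph{Universal extensions and one dimensional
crystalline cohomology}, Lecture Notes in Math. {\bf 370}, Springer,
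1974.

\bibitem[RG71]{RG71}
M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. {\bf 13} (1971), 1--89.

\bibitem[RAF18]{RAF18}
A.~Rittatore, P.~L.~del Angel, W.~Ferrer Santos, \emph{Quasi-compact
group schemes, Hopf sheaves, and their representations},
arXiv:1807.03428.

\bibitem[Ry11]{Ry11}
D.~Rydh, \emph{Representability of Hilbert schemes and Hilbert stacks
of points}, Comm. Algebra {\bf 39} (2011), 2632--2646.

\bibitem[Sa01]{Sa01}
C.~Sancho de Salas, \emph{Grupos algebraicos y teor\'{\i}a de
invariantes}, Sociedad Matem\'atica Mexicana, 2001.

\bibitem[SS09]{SS09}
C.~Sancho de Salas, F.~Sancho de Salas, \emph{Principal bundles,
quasi-abelian varieties and structure of algebraic groups}, J. Algebra
{\bf 322} (2009), 2751--2772.

\bibitem[SGA3]{SGA3}
M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture
Notes in Math. {\bf 151--153}, Springer, 1970.

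\bibitem[St]{St}
The Stacks Project Authors, \emph{The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\bibitem[Te08]{Te08}
M.~Temkin, \emph{Desingularization of quasi-excellent schemes in
characteristic zero}, Adv. Math. {\bf 219} (2008), 488--522.

\end{thebibliography}

\end{document}
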